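\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\AUT}{\ensuremath{\mathrm{AUT}}}
\newcommand{\CB}{\ensuremath{\mathrm{CB}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\ff}{\Vdash}
\newcommand{\mm}[1]{\llbracket #1\rrbracket}
\newcommand{\qq}[1]{$\ulcorner$\textsf{#1}$\urcorner$}
\newcommand{\ph}{\varphi}
\newcommand{\pto}{\rightharpoonup}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Stack semantics and an elementary Giraud theorem}
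\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a single axiom, added to the structural set theory of autological topoi, proves exactly those sentences which ZFC proves to be valid in the stack semantics of every Grothendieck topos. Added to IZF, the same axiom is complete for sheaf models of material set theory, and a special case of it is complete for Heyting-valued models. The proof recovers a classical model of ZFC, and a site in it, from inside an intuitionistic universe. It also shows that the locally constant well-founded sets are definable in the stack semantics, and that the connected Grothendieck topoi over models of ZFC form an elementary class of categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The axioms of an elementary topos were abstracted from categories of sheaves, but they do not account for everything that is true there. Inside any Grothendieck topos one can iterate the power set transfinitely, first-order arithmetic obeys excluded middle, and every object has a weakly initial set of covers~\cite{vdbm}. Each of these can fail in an elementary topos with a natural numbers object. What, then, must be added to the elementary axioms in order to obtain \emph{all} the principles that hold in sheaf topoi?

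Shulman~\cite{shulman} supplied a language for this question and the first part of an answer. His \emph{stack semantics} interprets quantifiers over all objects of a topos. It always validates collection, and the topos is called \emph{autological} when it validates full separation. Grothendieck topoi are autological, and the resulting theory is as strong as ZF. But realizability topoi are autological as well~\cite[\S10]{shulman}, and they need not have classical arithmetic. Autology therefore captures the strength of sheaf topoi without capturing their logic.

The question has to be posed relative to a metatheory. A nondegenerate Grothendieck topos has the same arithmetic as the sets over which it is built, so no recursive theory proves exactly the sentences which are in fact valid. We ask instead for the sentences which \emph{ZFC proves} to be valid, or equivalently those which have no sheaf countermodel over any model of ZFC. They are recursively enumerable for trivial reasons. That description is of no help in reasoning internally, however, and it gives no reason to expect that finitely many principles would suffice.

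Two kinds of earlier results come close. The first is Giraud's theorem, along with its relative form~\cite[B3.3]{elephant} and Pitts' analogue for triposes~\cite{pitts}. These characterize a topos in terms of a given base and a given functor from that base. Neither is available in the stack semantics, which has no name for the category of sets or for the constant sheaves.

The second comes from classical set theory. Laver~\cite{laver} and Woodin~\cite{woodin} proved that a model of ZFC is definable in its forcing extensions, and Reitz~\cite{reitz} used this to express ``being a forcing extension'' by one sentence. Closest to our result is a theorem of Usuba~\cite[Proposition~4.5]{usuba}, which builds on Grigorieff~\cite{grigorieff}: a model of ZF is a symmetric extension of a model of ZFC exactly when it satisfies Blass' axiom of small violations of choice~\cite{blass}. This is essentially the Boolean case of our question for pure sets. All these arguments take place in a classical universe, whose ordinals are linearly ordered and shared by its inner models. In an intuitionistic universe the ordinals of the base, and even its classical logic, have to be found first.

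We will show that \emph{autology together with one further axiom is sound and complete for Grothendieck topoi}. The axiom is an internal form of two of Giraud's conditions, the existence of generators and local smallness. Roughly, it says that there are a set $B$ and a classical cardinal $\kappa$ such that
\begin{itemize}
\item every set is a subquotient of $A\times B$ for some classical set $A$, and
\item every map from a classical set to the power set of $B$ is constant on the blocks of a classical partition into at most $\kappa$ pieces.
\end{itemize}
Here ``classical'' is not a new primitive. It refers to membership in a set-sized model of a weak classical set theory. The axiom does not say that these models fit together, or that their union satisfies replacement, and it mentions no site and no genericity. All of this is proved from it. Taking $B=1$ gives a complete axiom for localic topoi. Over IZF, the two axioms are complete for the sheaf models of Fourman and Hayashi~\cite{fourman,hayashi} and for Heyting-valued models~\cite{grayson}, respectively.

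The proof has two main steps. The first is an intuitionistic version of the Laver--Woodin theorem. It uses the approximation and cover properties of Hamkins~\cite{hamkins}, but it makes every choice inside one of the classical models, and it does not assume that the models have comparable ordinals. The second step builds a site over the resulting model of ZFC for which the whole universe is a generic stalk. The idea of forcing genericity by imposing a set of true infinitary axioms is familiar from proofs of Bukovsk\'y's theorem~\cite{bukovsky}, and is related to the classifying topoi of Butz and Johnstone~\cite{bj}.

We state the axiom and the main theorem in \S\ref{sec:axiom}, where we also prove soundness. The classical model is constructed in \S\S\ref{sec:grounds}--\ref{sec:classical} and the site in \S\ref{sec:site}. In \S\ref{sec:material} we pass to material set theory. In \S\ref{sec:elementary} we deduce an external statement: connected Grothendieck topoi, taken over arbitrary models of ZFC, are exactly the models of a first-order theory. We do not treat realizability topoi, and our proofs use the axiom of choice in the base throughout.

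We follow the terminology of~\cite{shulman}. We write \AUT\ for the intuitionistic theory of a constructively well-pointed topos with a natural numbers object, satisfying structural separation and collection. By~\cite[\S7]{shulman}, every theorem of \AUT\ is valid in the stack semantics of an autological topos with a natural numbers object, and ZFC proves each instance of autology for Grothendieck topoi. The subobject of $U$ classifying a sentence $\ph$ over $U$ is written $\mm{\ph}$, and power sets are written $PX$. Unless we say otherwise, we reason informally in \AUT.

\section{The axiom of a classical base}
\label{sec:axiom}

Our classical models will be models of the theory MOST of~\cite{mathias}. It consists of classical logic, extensionality, empty set, pairing, union, power set, infinity, $\Delta_0$-separation, regularity, choice, transitive closures, and Mostowski's principle. In MOST every set can be well-ordered, every well-ordering is isomorphic to an ordinal, successor cardinals exist, and one can perform transfinite recursions with values in a given set. Also, for each ordinal $\lambda$ there is a set which includes every transitive set of cardinality at most $\lambda$. In ZFC, the set $H_\theta$ of sets hereditarily of size less than $\theta$ is a model of MOST whenever $\theta$ is an uncountable strong limit cardinal.

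\begin{defn}
A \textbf{classical universe} is a set $M$ with a well-founded relation $\in$ such that $(M,\in)$, with its actual equality, satisfies every axiom of MOST, including every instance of excluded middle.
\end{defn}

Satisfaction in a set-sized structure is definable using power sets and natural numbers, so this is a single condition. Well-foundedness is meant in the inductive sense, for \emph{all} subsets of $M$. In particular, the natural numbers of $M$ are the actual ones.

We use an element $A\in M$ also as a name for the set $\{a\in M\mid a\in A\}$. Functions in $M$ are then actual functions. An arbitrary subset $S\subseteq A$ is \textbf{in $M$} if it arises in this way from an element of $M$. Such a subset is decidable, but a decidable subset need not be in $M$.

If $M$ and $M'$ are classical universes, we identify $x\in M$ with $x'\in M'$ when the pointed graphs $M/x$ and $M'/x'$ below them are isomorphic. By~\cite[\S6]{shulman}, this is an isomorphism between initial segments, and $x$ is identified with $x'$ as soon as they have the same members. Thus $M\cap M'$ makes sense and is transitive in both universes, so they agree about $\Delta_0$-formulas on it. We write $M'\sqsubseteq M$ if $M'\subseteq M$ and every element of $M$ which is a subset of an element of $M'$ belongs to $M'$.

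We say that a function $f$ \textbf{determines} a function $S$ with the same domain if $f(a)=f(a')$ implies $S(a)=S(a')$. A \textbf{subquotient} of $Y$ is a quotient of a subset of $Y$.

\begin{defn}
Let $B$ be an inhabited set, $R$ a classical universe, and $\kappa$ an infinite cardinal of $R$.
\begin{enumerate}
\item A \textbf{ground} for $(B,R,\kappa)$ is a classical universe $M\sqsupseteq R$ such that, for each $A\in M$, every function $A\to PB$ is determined by a function $A\to\kappa$ in $M$.
\item A ground $M$ \textbf{bounds} a set $X$ if $X$ is a subquotient of $A\times B$ for some $A\in M$.
\item The triple $(B,R,\kappa)$ is a \textbf{base} if every set is bounded by some ground.
\end{enumerate}
\end{defn}

We can now state the axiom and its localic variant. Each is one sentence in the language of categories.
\begin{itemize}
\item \emph{Classical base} (\CB): \qq{there exists a base}.
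\item \emph{Localic classical base} ($\CB_1$): \qq{there exists a base with $B=1$}.
\end{itemize}

\begin{thm}\label{thm:main}
For a sentence $\ph$ in the language of categories, the following are equivalent.
\begin{enumerate}
\item $\ph$ is provable in $\AUT+\CB$.
\item ZFC proves that $\ph$ is valid in the stack semantics of every Grothendieck topos.
\end{enumerate}
The same holds for $\CB_1$ and localic topoi.
\end{thm}

The implication from (ii) to (i) will occupy \S\S\ref{sec:grounds}--\ref{sec:site}. The other one follows from the next proposition.

\begin{prop}[ZFC]\label{prop:sound}
\CB\ is valid in every Grothendieck topos $\bE$, and $\CB_1$ is valid if $\bE$ is localic.
\end{prop}
\begin{proof}
Choose a generating set $(G_i)$ and let $B=1+\coprod_i G_i$. If $\bE$ is localic, choose the $G_i$ subterminal and let $B=1$. In either case every $G_i$ is a subobject of $B$. Let $\kappa\ge|\mathrm{Sub}(B\times B)|$ be infinite, and let $\rho>\kappa$ be a strong limit cardinal. Write $\Delta$ for the constant sheaf functor and put $R=\Delta H_\rho$. We show that $\Delta H_\theta$ is a ground for each strong limit $\theta\ge\rho$.

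The functor $\Delta$ preserves finite limits, finite unions and images. Since its domain is Boolean, it preserves all first-order logic. It also preserves natural numbers and lists, and therefore takes the satisfaction relation of $H_\theta$ to that of $\Delta H_\theta$. Hence $\Delta H_\theta$ satisfies MOST, and $R\sqsubseteq\Delta H_\theta$. An inductive subobject of $\Delta H_\theta$ at any stage contains each constant section, by external $\in$-induction, so $\Delta H_\theta$ is well-founded.

Now let $A\in\Delta H_\theta$ and $S\colon A\to PB$ be given at a stage $U$. Working locally, we may assume that $A$ is constant and $U$ is a generator. Then $S$ amounts to an external family of subobjects $S_a\subseteq U\times B\subseteq B\times B$. At most $\kappa$ of these are distinct, so some $f\colon A\to\kappa$ determines the family. This $f$ belongs to $H_\theta$, and $\Delta f$ determines $S$.

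Finally, let $X\to U$ be any object over $U$. There is an epimorphism $D\to X$, where $D$ is a coproduct of generators indexed by an ordinal $A$. Then $D\subseteq\Delta A\times B$, and $D\to U\times\Delta A\times B$ is a monomorphism over $U$. So $U$ forces that $\Delta H_\theta$ bounds $X$, whenever $\theta>A$.
\end{proof}

\section{Comparing grounds}
\label{sec:grounds}

Fix a triple $(B,R,\kappa)$. We will show that a ground has no freedom, except in how far up it goes. An element of a ground $M$ is called \textbf{small} if its cardinality in $M$ is at most $\kappa$.

\begin{lem}\label{lem:ground}
Let $M$ be a ground and $A,A'\in M$.
\begin{enumerate}
\item For every $S\subseteq A$ there is a small $Z\subseteq A$ in $M$ with the following property: if $Z\subseteq Y\in M$ and $S\cap Y$ is in $M$, then $S$ is in $M$.
\item For every $Q\subseteq A\times A'$ there is a function $F$ in $M$, from $A$ to small subsets of $A'$, such that if $Q(a,a')$ holds for some $a'$, then it holds for some $a'\in F(a)$.
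\item The image of any partial function $\kappa\pto A$ is contained in a small subset of $A$ in $M$.
\item If $X$ is a subquotient of $A\times B$, then every function $S\colon A'\to PX$ is determined by a function $A'\to\kappa^A$ in $M$, where $\kappa^A$ is computed in $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $B$ is inhabited, $P1$ embeds in $PB$. So the characteristic function of any subset of an element of $M$ is determined by a function to $\kappa$ in $M$.

For (i), let $f$ be such a function for $S$. Using choice in $M$, let $Z$ contain one element of each nonempty fiber of $f$. If $Z\subseteq Y$, then $S=f^{-1}[f[S\cap Y]]$.

For (ii), let $f$ be such a function for $Q$, and let $F(a)$ contain one element of each nonempty fiber of $f(a,-)$. For (iii), apply (ii) to the graph of the partial function and take $\bigcup_{\xi<\kappa}F(\xi)$.

For (iv), let $e\colon A\times B\pto X$ be a partial surjection. The function
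\[ A'\times A\to PB,\qquad (a',a)\mapsto\{b\mid e(a,b)\text{ is defined and lies in }S(a')\} \]
is determined by some $f\colon A'\times A\to\kappa$ in $M$. As $e$ is surjective, the transpose of $f$ determines $S$.
\end{proof}

In the next lemma we cannot assume that $\alpha$ belongs to $M$. Intuitionistically, an initial segment of an ordinal of $M$ need not even be decidable.

\begin{lem}\label{lem:key}
Let $M$ and $M'$ be grounds, and let $\lambda\in M$ and $\alpha\in M'$ be ordinals with $\alpha\subseteq\lambda$. Then a subset $T\subseteq\alpha$ is in $M$ if and only if it is in $M'$.
\end{lem}
\begin{proof}
Let $\mathcal S\in M$ be the set of small subsets of $\lambda$, and $\mathcal S'\in M'$ the set of small subsets of $\alpha$. Any subset of a small set is the image of a partial function on $\kappa$. So Lemma~\ref{lem:ground}(iii), applied in $M'$ and in $M$, gives:
\begin{itemize}
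\item[(a)] for each $Z\in\mathcal S$ there is a $Z'\in\mathcal S'$ with $Z\cap\alpha\subseteq Z'$;
\item[(b)] for each $Z'\in\mathcal S'$ there is a $Z\in\mathcal S$ with $Z'\subseteq Z$.
\end{itemize}
For $Z,Z^*\in\mathcal S$, let $Q(Z,Z^*)$ mean that $Z\cap\alpha\subseteq Z'\subseteq Z^*$ for some $Z'\in\mathcal S'$. By (a) and (b), every $Z$ is related to some $Z^*$, and $Q$ is preserved by enlarging $Z^*$. Applying Lemma~\ref{lem:ground}(ii) and taking unions, we obtain $F\colon\mathcal S\to\mathcal S$ in $M$ such that $Q(Z,F(Z))$ for all $Z$.

Apply Lemma~\ref{lem:ground}(i) to $T$ in both grounds. By (b), the two small sets it provides are contained in a single $Z_0\in\mathcal S$. Inside $M$, close $Z_0$ under $F$ in $\kappa^+$ steps. This gives $Y\in M$, of cardinality at most $2^\kappa$, such that $Z_0\subseteq Y\subseteq\lambda$ and $F(Z)\subseteq Y$ for every $Z\in\mathcal S$ contained in $Y$.

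We claim that $Y\cap\alpha$ is in $M'$. By Lemma~\ref{lem:ground}(i), it suffices to show that $Y\cap Z_1'$ is in $M'$ for each $Z_1'\in\mathcal S'$. Choose $Z_1\in\mathcal S$ containing $Z_1'$, and put $Z=Z_1\cap Y\in\mathcal S$. There is a $Z'\in\mathcal S'$ with
\[ Z\cap\alpha\subseteq Z'\subseteq F(Z)\subseteq Y. \]
Then $Y\cap Z_1'=Z'\cap Z_1'$, which is in $M'$. This proves the claim.

Let $\pi\colon Y\to\zeta$ be the order isomorphism with an ordinal in $M$. The ordinal $\zeta$ is the type of a well-ordering of a subset of the power set of $\kappa$ in $M$. That well-ordering lies in $R$ because $R\sqsubseteq M$, and hence $\zeta\in R$. By the claim, $M'$ has an order isomorphism $\pi'$ of $Y\cap\alpha$ with an ordinal. Since $\alpha$ is transitive, $\pi$ and $\pi'$ satisfy the same recursion
\[ \pi(y)=\{\pi(z)\mid z\in Y,\ z\in y\} \]
on $Y\cap\alpha$. By well-founded induction they agree there.

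Put $T_0=\pi[T\cap Y]=\pi'[T\cap Y]\subseteq\zeta$. Then $T\cap Y$ is in $M$ if and only if $T_0$ is, and likewise for $M'$. But each of these conditions on $T_0$ says that $T_0$ is in $R$. So $T\cap Y$ is in $M$ if and only if it is in $M'$. Finally, $Y$ is in $M$ and $Y\cap\alpha$ is in $M'$, so by the choice of $Z_0$, either ground contains $T$ exactly when it contains $T\cap Y$.
\end{proof}

\begin{thm}\label{thm:compare}
Let $M$ be a ground and $A\in M$. There is an $H\in M$ such that every ground $M'$ which is a subquotient of $A\times B$ satisfies $M'\sqsubseteq M$ and $M'\subseteq H$.
\end{thm}
\begin{proof}
In $M$, let $\lambda$ be a cardinal greater than $|\kappa^A|$, and let $H$ include all transitive sets of cardinality at most $\lambda$. Let $M'$ be as stated.

It is impossible that $\lambda\subseteq M'$. Otherwise the singleton map $\lambda\to PM'$ would be determined by a function $\lambda\to\kappa^A$ in $M$, by Lemma~\ref{lem:ground}(iv), and that function would be injective. By trichotomy in $M$, every ordinal in $M\cap M'$ is therefore less than $\lambda$.

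We show by induction that each ordinal $\alpha$ of $M'$ belongs to $M$. If all members of $\alpha$ do, then $\alpha\subseteq\lambda$, and Lemma~\ref{lem:key} applies with $T=\alpha$. The same lemma now shows that $M$ and $M'$ have the same subsets of each ordinal $\alpha$ of $M'$. They also have the same subsets of $\alpha\times\alpha$, since by induction they compute the same isomorphism of its lexicographic ordering with an ordinal.

Let $x\in M'$. In $M'$, choose a bijection $g$ from an ordinal $\alpha$ to the transitive closure of $\{x\}$, and let $E\subseteq\alpha\times\alpha$ correspond to membership. Then $E$ is in $M$, and is well-founded and extensional there. By induction along $E$, its collapsing map in $M$ agrees with $g$. Hence $x\in M$, and $x\in H$ because $\alpha<\lambda$. If $y\in M$ is a subset of $x$, then $g^{-1}[y]$ is in $M$, hence in $M'$, and so $y\in M'$.
\end{proof}

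\section{The classical sets}
\label{sec:classical}

From now on, suppose that $(B,R,\kappa)$ is a base.

\begin{defn}
A \textbf{classical set} is a pointed graph isomorphic to $M/x$ for some element $x$ of some ground $M$. We write $\bW$ for the class of classical sets, with isomorphism as equality and membership as in~\cite[\S6]{shulman}.
\end{defn}

Thus $\bW$ is the union of the grounds, under the identifications of \S\ref{sec:axiom}. For a formula $\psi$ of material set theory, we write $\psi^\bW$ for its interpretation in $\bW$.

\begin{lem}\label{lem:directed}
For any set-indexed family of grounds $(M_i)$, there are a ground $M$ and an $H\in M$ such that $M_i\sqsubseteq M$ and $M_i\subseteq H$ for all $i$.
\end{lem}
\begin{proof}
Choose a ground bounding $\coprod_i M_i$ and apply Theorem~\ref{thm:compare}.
\end{proof}

In particular, any finitely many classical sets lie in a common ground. Their power sets and function sets do not depend on which ground we use, and Lemma~\ref{lem:ground} holds with $\bW$ in place of $M$.

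\begin{thm}\label{thm:zfc}
$\bW$ satisfies every axiom of ZFC, including every instance of excluded middle.
\end{thm}
\begin{proof}
We first prove, by induction on the formula $\psi(x_1,\dots,x_n)$, that
\begin{equation}\label{eq:sep}
\{\vec a\in A^n\mid\psi^\bW(\vec a)\}\text{ is in }\bW\text{ for every }A\in\bW.
\end{equation}
Any tuple of classical sets lies in some $A^n$, and subsets which are in $\bW$ are decidable. So \eqref{eq:sep} implies excluded middle for $\psi^\bW$.

Atomic formulas and connectives are handled inside a single ground. Consider $\exists y\,\psi(\vec x,y)$. By separation we can form
\[ D=\{\vec a\in A^n\mid(\exists y\,\psi)^\bW(\vec a)\}. \]
By collection, there is a set-indexed family of grounds containing a witness for each $\vec a\in D$. By Lemma~\ref{lem:directed}, there is then one $H\in\bW$ containing such witnesses, and we may assume $A\subseteq H$. The inductive hypothesis for $H$ shows that $D$ is the projection of a classical subset of $A^n\times H$. Hence $D$ is in $\bW$. For the universal quantifier, excluded middle for $\psi^\bW$ makes $\forall y\,\psi$ equivalent to $\neg\exists y\,\neg\psi$, to which the preceding arguments apply.

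Statement \eqref{eq:sep} gives separation in $\bW$, and the construction of $H$ gives collection. The remaining axioms hold in each ground, and they pass to $\bW$ because the grounds are directed under $\sqsubseteq$.
\end{proof}

Since $\bW$ has the actual natural numbers, \CB\ implies excluded middle for first-order arithmetic. So it fails in the effective topos. Other familiar properties of sheaf topoi also have short proofs from it.

\begin{eg}
Every set $X$ has a weakly initial set of covers. Indeed, let $B\times X$ be a subquotient of $A_0\times B$ with $A_0\in\bW$. Given a surjection $g\colon Y\to X$, choose a partial surjection $e\colon A\times B\pto Y$ with $A\in\bW$. The map sending $a$ to the graph of $g\circ e(a,-)$ is determined by a classical $f\colon A\to\kappa^{A_0}$. Restricting $e$ to one element from each nonempty fiber of $f$ gives a cover of $X$ which factors through $g$, and whose domain is a subset of the fixed set $\kappa^{A_0}\times B$.
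\end{eg}

In a Grothendieck topos, the construction recovers the base from which we started.

\begin{cor}[ZFC]\label{cor:constant}
Let $\bE$ be a Grothendieck topos, with the base of Proposition~\ref{prop:sound}, and let $x$ be a pointed graph in $\bE/U$. Then $U\ff$ \qq{$x$ is a classical set} if and only if $x$ is the graph below a section $U\to\Delta H_\theta$ for some strong limit $\theta\ge\rho$.
\end{cor}
\begin{proof}
Each $\Delta H_\theta$ is a ground. Conversely, suppose that over a cover of $U$ the graph $x$ represents an element of a ground $M'$. We saw that some $\Delta H_\theta$ bounds $M'$ over this cover. By Theorem~\ref{thm:compare}, $x$ represents an element of $\Delta H_\theta$ there. That element is unique, so it descends to $U$.
\end{proof}

\section{Constructing a site}
\label{sec:site}

In this section all small categories, presheaves, sieves and topologies belong to $\bW$, as do all maps between presheaves. They are thereby also actual categories, presheaves, and so on. Finite limits, images and classically indexed coproducts of presheaves are the same whether or not we compute them in $\bW$. We write $\yo$ for the Yoneda embedding.

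Let $C\in\bW$ be a category with finite limits, and let $p\colon C\to\Set$ preserve them. We do \emph{not} assume that $p$ belongs to $\bW$. The \textbf{stalk} of a presheaf $X$ is the set $X_p=X\otimes_C p$. Its elements are classes $[c,x,\xi]$ with $x\in p(c)$ and $\xi\in X(c)$, subject to
\[ [c,p(u)z,\xi]=[d,z,\xi\cdot u]\qquad\text{for }u\colon d\to c. \]
Taking stalks preserves colimits and finite limits, and $(\yo c)_p=p(c)$. These facts hold over any base topos~\cite[B3.2]{elephant}, and so are available in \AUT. For a sieve $s$ on $c$, the set $s_p\subseteq p(c)$ is the union of the images of $p(u)$ for $u\in s$.

\begin{defn}
The pair $(C,p)$ is \textbf{exhaustive} if the following hold.
\begin{itemize}
\item[(E1)] Every set is a subquotient of the stalk of a presheaf.
\item[(E2)] For every presheaf $X$ and every subset $S\subseteq X_p$, there are an object $c$, an element $x\in p(c)$, and a subpresheaf $\widetilde S\subseteq X\times\yo c$, such that $S$ is the fiber of $\widetilde S_p$ over $x$.
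\end{itemize}
\end{defn}

\begin{lem}\label{lem:exhaustive}
There is an exhaustive pair $(C,p)$. If $B=1$, then $C$ can be taken to be a poset.
\end{lem}
\begin{proof}
Let $L$ be the set of finite lists from $B$. Choose $A_0\in\bW$ such that $L$ is a subquotient of $A_0\times B$, and let $K=\kappa^{A_0}$ in $\bW$. Choose also $A_1\in\bW$ and a partial surjection $e\colon A_1\times B\pto P(K\times L)$. For $a\in A_1$, $q\in K$ and $n\in\omega$, define an $(n+1)$-ary relation on $B$ by
\[ \gamma_{a,q,n}(b,l)\iff e(a,b)\text{ is defined and contains }(q,l)\qquad(l\in B^n). \]
This makes $B$ a structure for a relational language which belongs to $\bW$.

Suppose that $A\in\bW$ and $S'\subseteq A\times L$. By Lemma~\ref{lem:ground}(iv), the corresponding map $A\to PL$ is determined by a classical $f\colon A\to K$. The set $\{(f(a),l)\mid(a,l)\in S'\}$ equals $e(a_1,b)$ for some $a_1$ and $b$. Hence
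\begin{equation}\label{eq:name}
(a,l)\in S'\iff\gamma_{a_1,f(a),n}(b,l)\qquad(a\in A,\ l\in B^n).
\end{equation}

Consider the structures for our language whose underlying set is a natural number and in which only finitely many atomic facts hold. They have finite colimits, formed by disjoint unions and quotients. Let $C$ be the opposite of their category, and let $p(c)$ be the set of homomorphisms $c\to B$. Then $p$ preserves finite limits. Let $o$ be the structure with one point and no facts, so that $p(o)=B$. The stalk of $\coprod_{a\in A}\yo o$ is $A\times B$, which gives (E1).

For (E2), let $S\subseteq X_p$. Let $A$ be the classical set of pairs $(c,\xi)$ with $\xi\in X(c)$. Regard elements of $p(c)$ as lists, and put
\[ S'=\{((c,\xi),l)\mid l\in p(c)\text{ and }[c,l,\xi]\in S\}. \]
Choose $f$, $a_1$ and $b$ as in \eqref{eq:name}. If $c$ has $n$ points, let $c_\xi$ be obtained from $c$ by adding a point $*$ and the fact $\gamma_{a_1,f(c,\xi),n}(*,0,\dots,n-1)$. The arrows $c_\xi\to c$ and $c_\xi\to o$ in $C$, together with $\xi$, give a map $\yo c_\xi\to X\times\yo o$. Let $\widetilde S$ be the union of the images of these maps. Then $\widetilde S_p$ consists of the pairs $([c,l,\xi],b')$ with $l\in p(c)$ and $\gamma_{a_1,f(c,\xi),n}(b',l)$. By \eqref{eq:name}, its fiber over $b$ is $S$.

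If $B=1$, use only the structures with exactly one point, and in forming $c_\xi$ let $*$ be the existing point. Then $C$ is a meet-semilattice, and the same argument applies.
\end{proof}

Stalks do not usually preserve universal quantification. We will correct this by choosing a topology. The key observation is that there is only a \emph{set} of universal statements to consider, so that (E2) can name all their truth values at once.

\begin{prop}\label{prop:generic}
There are an exhaustive pair $(C,p)$ and a topology $J$ on $C$ such that, writing $\bE=\Sh^\bW(C,J)$:
\begin{enumerate}
\item sheafification does not change stalks;
\item the stalk functor on $\bE$ preserves finite limits, images, dual images, and classically indexed coproducts, unions and intersections.
\end{enumerate}
If $B=1$, then $C$ can be taken to be a poset.
\end{prop}
\begin{proof}
Start with the pair from Lemma~\ref{lem:exhaustive}. A \emph{test} at $c$ is a classical set $\sigma$ of pairs $(u,s)$, where $u\colon d\to c$ and $s$ is a sieve on $d$. Put
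\[ T_{c,\sigma}=\{x\in p(c)\mid p(u)^{-1}(x)\subseteq s_p\text{ for all }(u,s)\in\sigma\}. \]
We first arrange that there is a classical family of sieves $t_{c,\sigma}$ on $c$ with
\begin{equation}\label{eq:test}
(t_{c,\sigma})_p=T_{c,\sigma}.
\end{equation}

The pairs $(c,\sigma)$ form a classical set, and the $T_{c,\sigma}$ together form a subset of the stalk of $\coprod_{c,\sigma}\yo c$. By (E2), there are $x_0\in p(c_0)$ and a classical family $\widetilde T_{c,\sigma}\subseteq\yo c\times\yo c_0$ whose stalks have fibers $T_{c,\sigma}$ over $x_0$. Replace $C$ by $C/c_0$, and $p$ by the functor sending $v\colon c\to c_0$ to $p(v)^{-1}(x_0)$. Presheaves on $C/c_0$ are presheaves over $\yo c_0$, and the new stalk is the fiber of the old one over $x_0$. Taking products with $\yo c_0$ shows that the new pair is still exhaustive. A test at $v\colon c\to c_0$ is the same as a test at $c$. The pullback of $\widetilde T_{c,\sigma}$ along $(1,v)\colon\yo c\to\yo c\times\yo c_0$ is then a sieve satisfying \eqref{eq:test} for the new pair. If $C$ was a poset, it still is.

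Now call a sieve \emph{basic} if it has the form $k^*s$, where $(u,s)$ belongs to a test $\sigma$ at some $c$ and $uk\in t_{c,\sigma}$. Basic sieves are stable under pullback. If $k$ has domain $d'$ and $z\in p(d')$, then $p(uk)z\in T_{c,\sigma}$ by \eqref{eq:test}, and so $p(k)z\in s_p$. Hence the stalk of a basic sieve on $d'$ is all of $p(d')$.

In $\bW$, let $J$ be the topology generated by the basic sieves. Because of their stability, $J$ is generated inductively by two rules: maximal sieves cover, and $s$ covers if $k^*s$ covers for all $k$ in some basic sieve. Each covering sieve thus has an ordinal rank in $\bW$. These ordinals are actually well-founded, so we may use induction on them for statements about $p$. It follows that $s_p=p(c)$ for every covering sieve $s$ on $c$.

Consequently, locally surjective maps of presheaves induce surjections on stalks. Applying this to diagonals, locally injective maps induce injections. This proves (i). It also shows that the stalk functor on $\bE$ preserves finite limits, epimorphisms and classical coproducts, and hence images and classical unions.

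For dual images, let $f\colon X\to Y$ be a map of sheaves and $S\subseteq X$ a subsheaf. The inclusion $(\forall_fS)_p\subseteq\forall_{f_p}S_p$ follows from preservation of pullbacks. Conversely, suppose that $y=[c,x,\eta]\in Y_p$ and $f_p^{-1}(y)\subseteq S_p$. For $\xi\in X(d)$, let $\xi^*S$ be the sieve of those $k$ with $\xi\cdot k\in S$. Consider the test
\[ \sigma=\{(u,\xi^*S)\mid u\colon d\to c,\ \xi\in X(d),\ f(\xi)=\eta\cdot u\}. \]
For such $u$ and $\xi$, if $p(u)z=x$ then $[d,z,\xi]$ lies over $y$. It therefore belongs to $S_p$, which means that $z\in(\xi^*S)_p$. Thus $x\in T_{c,\sigma}$. By \eqref{eq:test}, $x=p(v)x'$ for some $v\colon c'\to c$ in $t_{c,\sigma}$.

We claim that $\eta\cdot v\in(\forall_fS)(c')$. Let $w\colon d\to c'$ and $\xi\in X(d)$ satisfy $f(\xi)=\eta\cdot vw$. Then $(vw,\xi^*S)\in\sigma$ and $vw\in t_{c,\sigma}$, so $\xi^*S$ is basic. Since $S$ is a subsheaf, $\xi\in S(d)$, as required. Hence $y=[c',x',\eta\cdot v]$ lies in $(\forall_fS)_p$.

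Finally, a classically indexed intersection of subobjects of $U$ is a dual image along the codiagonal $\coprod_I U\to U$.
\end{proof}

Fix $\bE$ and $p$ as in the proposition. By Theorem~\ref{thm:zfc}, we may use in $\bW$ the fact that $\bE$ is autological. If $\ph$ is a sentence over $U$ in $\bE$ and $u\in U_p$, let $\ph_u$ be the sentence about actual sets obtained by replacing each parameter with the fiber of its stalk over $u$.

\begin{thm}\label{thm:truth}
For each formula $\ph$, any choice of its parameters in $\bE/U$, and any $u\in U_p$, the sentence $\ph_u$ holds if and only if $u\in\mm{\ph}_p$.
\end{thm}
\begin{proof}
We use induction on $\ph$. An equality $f=g$ of arrows $X\to Y$ over $U$ is classified by the dual image of their equalizer along $X\to U$. The connectives correspond to the Heyting operations on subobjects. All of these are preserved by stalks, by Proposition~\ref{prop:generic}.

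Consider a quantifier over a variable $a$, ranging either over objects or over arrows $X\to Y$. An \emph{instance} is a map $t\colon V\to U$ in $\bE$ together with a value $a$ of the variable over $V$. The forcing clauses give
\[ \mm{\exists a\,\ph}=\bigcup_{(t,a)}\exists_t\mm{t^*\ph(a)},\qquad
   \mm{\forall a\,\ph}=\bigcap_{(t,a)}\forall_t\mm{t^*\ph(a)}. \]
By separation in $\bW$, these are a union and an intersection of classical \emph{sets} of subobjects of $U$, so they are preserved by stalks. By the inductive hypothesis, $u\in\mm{\exists a\,\ph}_p$ if and only if $\ph_u(a_v)$ holds for some instance and some $v\in V_p$ over $u$. Likewise, $u\in\mm{\forall a\,\ph}_p$ if and only if it holds for all of them. Since truth is isomorphism-invariant, it remains to show that every actual value of the variable has the form $a_v$, up to isomorphism in the case of objects.

Let $Z$ be any set. By (E1), it is the subquotient of a stalk $X_p$ by a partial equivalence relation $E$, and we may take $X$ to be a sheaf. By (E2) and sheafification, $E$ is the fiber of $\widetilde E_p$ over some $v_0\in(V_0)_p$, where $\widetilde E\subseteq X\times X\times V_0$ in $\bE$. Let $V_1\subseteq V_0$ be the subobject on which $\widetilde E$ is symmetric and transitive. Stalks preserve first-order logic, so $v_0\in(V_1)_p$. Form the subquotient of $X\times V_1$ by $\widetilde E$ in $\bE/V_1$. Since stalks preserve epimorphisms and kernel pairs, its fiber over $v_0$ is isomorphic to $Z$. Pulling back to $V=U\times V_1$ gives the instance we need.

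Similarly, let $h\colon X_u\to Y_u$ be any function. Its graph is a subset of $(X\times_UY)_p$, and so is the fiber over some $v_0$ of the stalk of a subobject of $(X\times_UY)\times V_0$. Let $V\subseteq U\times V_0$ be the subobject on which this relation is total and single-valued. Then $(u,v_0)\in V_p$, and over $V$ the relation defines an arrow whose fiber at $(u,v_0)$ is $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Soundness follows from Proposition~\ref{prop:sound}. Conversely, suppose ZFC proves that $\ph$ is valid in every Grothendieck topos, and argue in $\AUT+\CB$. Choose a base. By Theorem~\ref{thm:zfc}, the given proof can be carried out in $\bW$. Applied to the site of Proposition~\ref{prop:generic}, it shows that $\mm{\ph}=1$ in $\bE$. Hence $\ph$ holds, by Theorem~\ref{thm:truth} with $U=1$. Under $\CB_1$ the site is a poset, so $\bE$ is localic and validity in localic topoi suffices.
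\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} also governs implications between principles. ZFC proves that every Grothendieck topos validating $\psi$ validates $\ph$ if and only if $\AUT+\CB$ proves $\psi\Rightarrow\ph$. This is because $\bE/\mm{\psi}$ is again a Grothendieck topos, and validates $\psi$.
\end{rmk}

\section{Material set theories}
\label{sec:material}

As a sentence of material set theory, \CB\ will mean that the category of sets satisfies \CB, and similarly for $\CB_1$. By IZF we mean the version with collection.

We use the comparison of~\cite[\S\S3--6]{shulman}; see also~\cite{shulman2}. The category of sets of a model of IZF satisfies \AUT. Conversely, in \AUT\ the well-founded extensional accessible pointed graphs form a model $\mathbb V(\Set)$ of IZF, and starting from IZF this construction returns the original universe. Call a set \textbf{pure} if it embeds in a well-founded extensional graph. The category of sets of $\mathbb V(\Set)$ is equivalent to the full subcategory of pure sets, which is closed under finite limits, subsets, quotients and power sets.

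The only difficulty is that the set $B$ in a base need not be pure.

\begin{lem}\label{lem:pure}
If \CB\ holds, then it holds in $\mathbb V(\Set)$, and likewise for $\CB_1$.
\end{lem}
\begin{proof}
Grounds are pure. If $B=1$, then every set is pure and there is nothing to prove. In general, let $B\times B$ be a subquotient of $A_0\times B$, with $A_0\in\bW$, and put $K=\kappa^{A_0}$.

The partial equivalence relations on $K\times B$ form a set. By separation and collection, there is a set-indexed family of well-founded extensional graphs such that every pure subquotient of $K\times B$ embeds in one of them. Let $B'$ be the extensional quotient of their disjoint union. Each graph embeds in $B'$, since simulations out of well-founded extensional graphs are injective. Thus $B'$ is a pure set in which every pure subquotient of $K\times B$ embeds. In particular it is inhabited.

Let $X$ be pure, and choose a partial surjection $e\colon A\times B\pto X$ with $A\in\bW$. For $a\in A$, let $E_a$ be the partial equivalence relation on $B$ induced by $e(a,-)$. By Lemma~\ref{lem:ground}(iv), the map $a\mapsto E_a$ is determined by a classical $f\colon A\to K$. Choose a classical section $s$ of $f$ on its image, and put
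\[ X_0=\coprod_{q\in f[A]}B/E_{s(q)}. \]
This is a subquotient of $K\times B$. It is pure, since $(q,[b])\mapsto(q,e(s(q),b))$ embeds it in $K\times X$. So it embeds in $B'$. Moreover, $(a,(f(a),[b]))\mapsto e(a,b)$ is a partial surjection $A\times X_0\pto X$. Hence $X$ is a subquotient of $A\times B'$.

Finally, let $B'$ be a subquotient of $A_1\times B$, with $A_1$ in a ground $R'$, and let $\kappa'=\max(\kappa,|\kappa^{A_1}|)$ in $R'$. By Lemma~\ref{lem:ground}(iv), every ground $M\sqsupseteq R'$ is also a ground for $(B',R',\kappa')$. By Lemma~\ref{lem:directed}, every classical set lies in such an $M$. So $(B',R',\kappa')$ is a base for the pure sets.
\end{proof}

\begin{thm}\label{thm:material}
Let $\ph$ be a sentence of material set theory.
\begin{enumerate}
\item $\mathrm{IZF}+\CB$ proves $\ph$ if and only if ZFC proves that $\ph$ holds in the Fourman--Hayashi model of every Grothendieck topos.
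\item $\mathrm{IZF}+\CB_1$ proves $\ph$ if and only if ZFC proves that $\ph$ holds in every Heyting-valued model.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\ph'$ be the structural sentence saying that $\mathbb V(\Set)$ satisfies $\ph$. By~\cite[\S9]{shulman}, the Fourman--Hayashi model of a Grothendieck topos satisfies $\ph$ exactly when $\ph'$ is valid in its stack semantics. For sheaves on a complete Heyting algebra, this model is the Heyting-valued one~\cite{fourman,hayashi}.

Soundness now follows from Proposition~\ref{prop:sound} and Lemma~\ref{lem:pure}. Conversely, if ZFC proves that $\ph$ holds in all the models in question, then by Theorem~\ref{thm:main} the sentence $\ph'$ is provable in $\AUT+\CB$, or in $\AUT+\CB_1$ respectively. Interpret this proof in the category of sets of the material theory. Since $\mathbb V(\Set)$ is then isomorphic to the original universe, we obtain $\ph$.
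\end{proof}

\begin{rmk}
Over ZF, the axiom \CB\ is equivalent to small violations of choice, which says that for some $B$ every nonempty set is a quotient of $\alpha\times B$ for an ordinal $\alpha$. One direction holds because classical sets are well-orderable. For the other, \cite[Proposition~4.5]{usuba} provides an inner model $W$ of ZFC such that some generic extension of the universe is also a generic extension of $W$. The corresponding names in $W$ for subsets of $B$ can be taken from a fixed set. So for a suitable $\kappa$, the sets $H_\theta^W$ are grounds for all sufficiently large strong limit cardinals $\theta$ of $W$.
\end{rmk}

\section{Grothendieck topoi as an elementary class}
\label{sec:elementary}

So far we have described what is true \emph{inside} a sheaf topos. We finish by characterizing the categories themselves. In this section we reason classically, and interpret sentences in a category by ordinary satisfaction. For each $\ph$, the relation $U\ff\ph$ is first-order definable in the category, so autology is a first-order axiom schema.

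A topos is \textbf{connected} if $1$ has exactly two complemented subobjects. If $\bV$ is any model of ZFC and $(C,J)$ is a site in $\bV$, we write $\Sh^\bV(C,J)$ for the category of sheaves in the sense of $\bV$.

\begin{thm}\label{thm:elementary}
There is a sentence $\Theta$ in the language of categories such that the following are equivalent for a category $\bS$.
\begin{enumerate}
\item $\bS$ is an autological topos with a natural numbers object, and $\bS\vDash\Theta$.
\item $\bS$ is a connected topos equivalent to $\Sh^\bV(C,J)$, for some model $\bV$ of ZFC and some site in $\bV$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\bS$ be a connected autological topos with a natural numbers object, and let $D=(B,R,\kappa)$ be data given globally in $\bS$. Let $\bW_D$ consist of the pointed graphs $x$ in $\bS$ such that $1\ff$ \qq{$x$ is a classical set}, with equality and membership holding when they are forced by $1$. This structure is definable in $\bS$ from $D$. Consider the conditions:
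\begin{itemize}
\item[(a)] $1\ff$ \qq{$D$ is a base}.
\item[(b)] If $x\in\bW_D$ and $1\ff$ \qq{$x$ has a member}, then $x$ has a member in $\bW_D$.
\end{itemize}

Assuming these, we claim that $\bW_D\vDash\psi$ if and only if $1\ff\psi^\bW$, for every material sentence $\psi$ with parameters in $\bW_D$. By Theorem~\ref{thm:zfc} and connectedness, $\mm{\psi^\bW}$ is always $0$ or $1$. This handles the connectives, and reduces universal quantifiers to existential ones. If $1\ff(\exists y\,\psi)^\bW$, then internally the witnesses of least rank form an inhabited classical set. As a pointed graph it is unique up to unique isomorphism, so it exists globally by~\cite[\S7]{shulman}. Condition (b) then gives a witness in $\bW_D$. This proves the claim, and so $\bW_D$ is a model of ZFC.

In particular, a category $C$ in $\bW_D$ gives an internal category in $\bS$, and a presheaf $X$ in $\bW_D$ gives an internal presheaf. For an internal covariant diagram $p$ on $C$, we can therefore form the object $X\otimes_Cp$ of $\bS$. Consider the further condition:
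\begin{itemize}
\item[(c)] There are a site $(C,J)$ in $\bW_D$ and an internal diagram $p$ on $C$ such that the functor $\Sh^{\bW_D}(C,J)\to\bS$ given by $X\mapsto X\otimes_Cp$ is full, faithful and essentially surjective.
\end{itemize}
This is first-order, because $\bW_D$ is definable and the tensor product is specified by finitely many finite limits and a coequalizer. Let $\Theta$ say that $\bS$ is connected and that some $D$ satisfies (a), (b) and (c). We have shown that (i) implies (ii).

Conversely, suppose that $\bS=\Sh^\bV(C,J)$ is connected. It is autological, and Proposition~\ref{prop:sound}, applied in $\bV$, gives data $D$ satisfying (a). By Corollary~\ref{cor:constant}, each element of $\bW_D$ comes from a global section of some $\Delta H_\theta$. By connectedness, that section is constant. Hence $\bW_D\cong\bV$, and (b) holds. For (c), take $p$ to be the diagram of sheafified representables. Then $\Delta X\otimes_{\Delta C}p$ is the canonical presentation of the sheaf $X$ as a colimit of these, so it is naturally isomorphic to $X$.
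\end{proof}

\begin{rmk}
Without connectedness the class is not elementary, even though Theorem~\ref{thm:main} covers all Grothendieck topoi. Let $\bV$ and $\bV'$ be elementarily equivalent models of ZFC whose sets of natural numbers have different external cardinalities. By~\cite{fv}, the category $\Set^\bV\times\Set^{\bV'}$ is elementarily equivalent to $\Set^\bV\times\Set^\bV$, which is a Grothendieck topos over $\bV$. Suppose it were itself a Grothendieck topos over a model $\bV''$. Both factors would then be well-pointed Grothendieck topoi over $\bV''$, and so equivalent to $\Set^{\bV''}$. This contradicts the choice of cardinalities.
\end{rmk}

\end{document}
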